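\documentclass[10pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,epigraph}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\rpsi}{\mathring\psi}
\newcommand{\rphi}{\mathring\phi}
\title{On multi-time quantum mechanics with\\ unlimited particle creation\\ in 1+1 dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lienert and Nickel formulated multi-time wave equations for Dirac particles in one space dimension that scatter, split and merge on contact, and solved them under an upper bound on the number of particles. We remove this bound, for all masses and coupling strengths and for every contact phase $\theta$ except $\theta=0$. The solution on the full Fock space is unique and evolves unitarily between arbitrary Cauchy surfaces, and every moment of the particle number grows at most exponentially in time. The solution is the norm limit of the cutoff solutions, each of which is a convergent sum of Feynman-like diagrams. The exceptional phase is a true resonance: there our bound on the particle number is shown to be false.
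\end{abstract}

\section{Introduction}
\epigraph{\emph{If successful, this would yield a rigorously interacting multi-time QFT model in 1+1 dimensions which, in addition, might be explicitly solvable.}}{\textbf{M. Lienert and L. Nickel} \cite{LN15}}

The proposal quoted above is to link the $n$-particle sectors of Fock space in a model where each particle has its own time coordinate. Multi-time equations with particle creation were derived formally in \cite{PT}, and were solved with an ultraviolet cutoff in \cite{DN,LNT}. Lienert and Nickel \cite{LN20} then dispensed with the ultraviolet cutoff in $1+1$ dimensions by means of \emph{interior-boundary conditions}. In their model one Dirac particle can split into two, and two can merge into one. Their existence theorem needs a different cutoff, however: no more than $N$ particles may ever be present. Interior-boundary conditions have been treated on a full Fock space in single-time models with a fixed number of sources \cite{LSTT,LS}. To our knowledge, no multi-time model with particle creation has been solved with neither cutoff.

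The obstacle is that every new particle is itself a source. Moreover, $n$ particles can undergo of the order of $n^2$ collisions, and emission interferes with these collisions. The direct estimate for the growth of $n$ is therefore of the type $\dot n\lesssim n^{3/2}$, which allows infinitely many particles to appear in finite time.

Frolov, Leigh and Tahvildar-Zadeh \cite{FLT} met an accumulation of a different kind, that of a photon bouncing arbitrarily often between two electrons. They made the boundary \emph{leaky} near the configurations where the bounces accumulate. This discards the dangerous diagrams and yields a family of contractions, which they showed to converge to the unitary dynamics. We carry their idea over to the accumulation of particles, and let all probability that flows above the $N$-th sector leak away. In \cite{FLT} the limit is identified from explicit deficiency spaces. We have none at our disposal, and instead prove an a priori estimate showing that the leak closes. Informally, our result reads as follows; the precise statements are Theorems~\ref{thm:main} and~\ref{thm:multi} and Proposition~\ref{prop:res}.

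\medskip
\noindent\textbf{Main Result:} \emph{Suppose that the contact phase $\theta$ is not a multiple of $2\pi$. Then the Lienert--Nickel system without cutoff has a unique tempered solution for every initial state in Fock space. Total probability is the same on all Cauchy surfaces, and both the leaky solutions and the cutoff solutions of \cite{LN20} converge to this solution as $N\to\infty$.}
\medskip

For $\theta=0$ we obtain a solution whose norm does not exceed the initial one, and we prove that our bound on the particle number fails. We do not decide whether probability is conserved in that case.

\begin{remark}
Several tools are borrowed. We write Fock space as in Guichardet \cite{Gui}. The algebra of our vertices is a two-parameter form of the unitarity condition of Hudson and Parthasarathy \cite{HP}, as in Hudson's double product integrals (see \cite{HuPei}). Our weight contains Glimm's count of approaching pairs \cite{Gl}, and the use of a weight to exclude leakage at infinity is familiar from \cite{CF}. Dressing by a Weyl operator is standard for a fixed source \cite{LSTT}. What is new is that, when $\theta\ne0$, a \emph{constant} Weyl shift turns splitting by moving, self-replicating sources into pair creation from the vacuum, and that Glimm's functional then controls the particle number.
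\end{remark}

Section 2 sets up a calculus on Fock space. Section 3 presents the model and its integrated form. Section 4 revisits the problem with finitely many particles. Section 5 removes the cutoff, first in bounded regions and then between Cauchy surfaces, and Section 6 lists what remains open. The Appendix contains the fixed-point argument used in Section 4.

\section{Preliminaries}

\subsection{Light rays and Fock space}
On $\R^{1,1}$ we use the null coordinates $u=(t-z)/2$ and $v=(t+z)/2$. For $x=(u,v)$ we write $t_x=u+v$ and $dx=du\,dv$. A right-moving light ray is labelled by its value of $u$, and a left-moving one by its value of $v$. A \emph{configuration} is a pair $\omega=(U,V)$ of finite sets of such labels, and $n(\omega)=|U|+|V|$. We put
\[
\int F\,d\omega=\sum_{j,k\ge0}\frac1{j!\,k!}\int_{\R^{j+k}}F(\{u_1,\dots,u_j\},\{v_1,\dots,v_k\})\,du_1\cdots dv_k,
\qquad \F=L^2(d\omega).
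\]
For $p\in\R$ let $\F_p$ be the space with norm $\|\psi\|_p=\|(1+n)^p\psi\|$, and let $\F_\infty=\bigcap_p\F_p$. The \emph{vacuum} is the indicator of the empty configuration. If $\Lambda$ is a measurable set of rays, then $\F=\F(\Lambda)\otimes\F(\Lambda^c)$, where $\F(\Lambda)$ is built from the configurations in $\Lambda$.

A \emph{Cauchy surface} $\Sigma$ is a graph $t=\sigma(z)$ that meets every light ray and satisfies $|\sigma(z)-\sigma(z')|<|z-z'|$ for $z\ne z'$. A configuration is then the same as finitely many points of $\Sigma$, each marked $R$ or $L$. Thus $\F$ serves as the Hilbert space of every $\Sigma$.

Subsets $A$ of $\{R,L\}$ are denoted $0,R,L,RL$ and index the components of $\C^4$. Let $P$ be the projection onto the component $RL$. Let $x_A$ be the configuration of those rays through $x$ whose types lie in $A$. Let $\mu_A^\omega$ be the following product measure on $\R^2$. Its first factor is counting measure on $U$ if $R\in A$, and Lebesgue measure otherwise. Its second factor is counting measure on $V$ if $L\in A$, and Lebesgue measure otherwise. By the definition of $d\omega$,
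\begin{equation}\label{mecke}
\int d\omega\int\mu_A^\omega(dx)\,F(x,\omega\setminus x_A)=\int dx\int d\omega\,F(x,\omega).
\end{equation}

\subsection{Paths}
Fix a bounded open rectangle $Q=I\times J$ in the $(u,v)$-plane. Let $(t_0,t_1)$ be the range of $t_x$ on $Q$, and put $Q_t=\{x\in Q:t_x\le t\}$. We have $\mu_A^\omega(Q)\le C(1+n)^2$. For $A\neq RL$, the image of $\mu^\omega_A|_Q$ under $x\mapsto t_x$ has density at most $m_A$, where $m_0=|I|$ and $m_R=m_L=n(\omega)$.

A \emph{source} is a $\C^4$-valued function $f(x,\omega)$, $x\in Q$, that is square integrable on each sector $\{n(\omega)=k\}$. We write $[f]_p^2=\int_Q\|f(x,\cdot)\|_p^2\,dx$. Given a source $f$ and a function $\rpsi$ that is square integrable on each sector, we form the \emph{path}
\begin{equation}\label{path}
\psi_t=\rpsi+\I_tf,\qquad
(\I_tf)(\omega)=\sum_A\int_{Q_t}f_A(x,\omega\setminus x_A)\,\mu_A^\omega(dx).
\end{equation}
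By \eqref{mecke} and Cauchy--Schwarz, these integrals converge absolutely for almost every $\omega$. For almost every $\omega$, the \emph{crossings} $x\in(U\times V)\cap Q$ occur at distinct times. The function $t\mapsto\psi_t(\omega)$ is then right-continuous, is absolutely continuous between crossings, and jumps by $f_{RL}(x,\omega\setminus x_{RL})$ at the crossing $x$.

The \emph{incoming data} $\psi^\flat=(\psi_A)$ of the path are the left limits
\[
\psi_A(x,\omega)=\psi_{t_x-}(\omega\cup x_A).
\]
We write $\psi'=(\psi_0,\psi_R,\psi_L)$ for the first three components. Again by \eqref{mecke} and Cauchy--Schwarz, for every real $p$,
\begin{equation}\label{crude}
\big\|\sup_t|\psi_t|\big\|_p\le\|\rpsi\|_p+C[f]_{p+1},\qquad
[\psi^\flat]_p\le C\big\|\sup_t|\psi_t|\big\|_{p+1}.
\end{equation}
For $A\ne RL$ and any function $G\ge0$, the density bound gives the sharper estimate
\begin{equation}\label{dens}
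\int_{Q_t}dx\int d\omega\;G(n+|A|)\,|\psi_A|^2\le\int_{t_0}^tds\int d\omega\;m_A\,G(n)\,|\psi_s|^2 .
\end{equation}
We call a path \emph{tempered} if $\|\rpsi\|_p+[f]_p<\infty$ for some $p\in\R$, and \emph{regular} if this holds for all $p$.

\subsection{A product rule}
Let $q_t(\omega)\le n(\omega)^2$ be the number of crossings of $\omega$ that occur later than $t$.

\begin{lemma}\label{lem:prod}
Let $\phi=\rphi+\I g$ be regular and $\psi=\rpsi+\I f$ tempered. Let $w_t(\omega)$ be a real, polynomially bounded function of $n(\omega)$ and $q_t(\omega)$. Then
\[
\langle\phi_t,w_t\psi_t\rangle-\langle\rphi,w_{t_0}\rpsi\rangle=\int_{Q_t}dx\int d\omega\;\mathcal E,
\]
where, with $w_A=w_{t_x}(\omega\cup x_A)$ and $w^\pm=w_{t_x\pm}(\omega\cup x_{RL})$,
\begin{equation}\label{E}
\mathcal E=\sum_{A\ne RL}w_A\big(\overline{\phi_A}f_A+\overline{g_A}\psi_A\big)
+w^+\,\overline{(\phi_{RL}+g_{RL})}\,(\psi_{RL}+f_{RL})-w^-\,\overline{\phi_{RL}}\,\psi_{RL}.
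\end{equation}
For $w=1$ this reads $\mathcal E=\phi^{\flat*}f+g^*\psi^\flat+g^*Pf$.
\end{lemma}

\begin{proof}
Fix $\omega$. Between crossings $w_t(\omega)$ is constant, and we apply the Leibniz rule to $\overline{\phi_t(\omega)}\psi_t(\omega)$. At the crossings we add the jumps of $w_t\overline{\phi_t}\psi_t$. Now integrate over $\omega$ and use \eqref{mecke}. All integrals converge absolutely by \eqref{crude}.
\end{proof}

\section{The System of Splitting and Merging Particles}

\subsection{The multi-time wave equations}
The wave function has components $\Psi_{s_1\dots s_n}(x_1,\dots,x_n)$ for all $n\ge0$. Here $s_k\in\{R,L\}$, and the $x_k$ are mutually spacelike points listed from left to right. In our notation, the system of \cite{LN20} without its cutoff consists of one equation for each particle $x=x_k$, $s=s_k$,
\begin{equation}\label{pde}
\partial_s\Psi_{\dots s\dots}(\dots,x,\dots)=-i\sum_{s'}h_{ss'}\Psi_{\dots s'\dots}(\dots,x,\dots)
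-\tfrac12\overline{\beta_s}\,\big(\Psi_{\dots LR\dots}+e^{i\theta}\Psi_{\dots RL\dots}\big)(\dots,x,x,\dots),
\end{equation}
together with the interior-boundary conditions
\begin{equation}\label{ibc}
\Psi_{\dots LR\dots}(\dots,x,x,\dots)=e^{i\theta}\,\Psi_{\dots RL\dots}(\dots,x,x,\dots)+\sum_s\beta_s\Psi_{\dots s\dots}(\dots,x,\dots).
\end{equation}
The derivatives $\partial_R=\partial_t+\partial_z$ and $\partial_L=\partial_t-\partial_z$ act on $x$. The parameters are the \emph{contact phase} $\theta\in[0,2\pi)$, the couplings $\beta_R,\beta_L\in\C$, and a Hermitian $2\times2$ matrix $h$, which contains the mass.\footnote{On ordered configurations the couplings do not depend on $k$; a sign alternating with $k$ would make the conditions at two different points incompatible. One may extend $\Psi$ antisymmetrically to the other orderings. The case $\theta=\pi$, $\beta=0$ then describes free fermions.} Two neighbours marked $RL$ approach each other, and two marked $LR$ recede.

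The Born density on a Cauchy surface is $|\Psi|^2$ times $du$ for each right-mover and $dv$ for each left-mover. This is the flux of the Dirac current, up to a factor $2^n$ that we absorb into $\Psi$. Total probability is therefore the squared norm in $\F$.

\subsection{Probability-conserving vertices}
A \emph{vertex} is a $4\times4$ matrix $K$ such that
\begin{equation}\label{unit}
K+K^*+K^*PK=0 .
\end{equation}
The entry $K_{AB}$ is the amplitude for the rays of types $B$ through a point to be replaced by those of types $A$. Comparing blocks in $\C^3\oplus\C$, one finds that the vertices are exactly the matrices
\begin{equation}\label{K}
K=\begin{pmatrix}-ih-\frac12\ell^*\ell&-e^{i\theta}\ell^*\\ \ell&e^{i\theta}-1\end{pmatrix},
\qquad \ell=(\ell_0,\ell_R,\ell_L),\quad h=h^*\in\C^{3\times3}.
\end{equation}
The adjoint $K^*$ is again a vertex, with parameters $-\theta$, $-e^{-i\theta}\ell$ and $-h$.

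The \emph{Lienert--Nickel vertex} has $\ell=(0,\beta_R,\beta_L)$, and its $h$ is the matrix in \eqref{pde} bordered by zeros. Its row and column with index $0$ vanish, so nothing is created from the vacuum. We call a vertex \emph{quadratic} if $\ell_R=\ell_L=0$. A quadratic vertex may create pairs from the vacuum, but it does not split particles.

\subsection{The integrated equations}
Let $\Omega\subset Q$ be open. A \emph{solution in $\Omega$} is a tempered path such that
\begin{equation}\label{main}
\psi_t=\rpsi+\I_t\big(\one_\Omega K\psi^\flat\big).
\end{equation}
By \eqref{crude}, this notion does not depend on the choice of $Q\supset\Omega$.

To see the meaning of \eqref{main}, let $\Sigma\le\Sigma'$ be Cauchy surfaces that agree outside a bounded set. Let $\Omega$ be the region between them, and let $\Sigma_t$ be the graph of $\max(\sigma,\min(t,\sigma'))$. Given a $C^1$ function $\Psi$, let $\psi_t(\omega)$ be its value at the points where the rays of $\omega$ meet $\Sigma_t$. As $t$ grows, each of these points either rests or moves along its ray through $\Omega$. Equation \eqref{pde} gives the resulting derivative of $\psi_t(\omega)$, and \eqref{ibc} gives its jump when two rays cross in $\Omega$. Eliminating $\Psi_{\dots LR\dots}$ from \eqref{pde} by means of \eqref{ibc} and integrating, we obtain \eqref{main} with the Lienert--Nickel vertex. Conversely, pushing $\Sigma$ forward near one point at a time recovers \eqref{pde} and \eqref{ibc} from \eqref{main}. This motivates the following definition.

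\begin{definition}\label{def:multi}
A \emph{multi-time solution} is a family $\psi_\Sigma\in\F$, indexed by all Cauchy surfaces, with two properties.
\begin{enumerate}
\item For any $\Sigma,\Sigma'$ we have $\psi_\Sigma=\psi_{\Sigma'}$ at almost every configuration located in $\Sigma\cap\Sigma'$.
\item If $\Sigma\le\Sigma'$ agree outside a bounded set, then $t\mapsto\psi_{\Sigma_t}$ is a solution in the region between them.
\end{enumerate}
\end{definition}

The first property says that the $\psi_\Sigma$ are restrictions of a single function $\Psi$ of spacelike configurations.

We record one consequence of Lemma~\ref{lem:prod} and \eqref{unit}. If $\phi$ is a regular solution in $\Omega$ and $\psi=\rpsi+\I f$ is any tempered path, then
\begin{equation}\label{dual}
\langle\phi_{t_1},\psi_{t_1}\rangle-\langle\rphi,\rpsi\rangle
=\int_Qdx\int d\omega\;\phi^{\flat*}\,(1+\one_\Omega K^*P)\,\big(f-\one_\Omega K\psi^\flat\big).
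\end{equation}
In particular, the left side vanishes when $\psi$ is a solution too.

From now on, constants $C$ may depend on $K$, $|I|$, $|J|$ and $p$, but never on $\Omega$ or on the cutoff level $N$.

\section{Review of the Problem with Finitely Many Particles}
Let $\Pi_k$ be the projection in $\C^4$ onto the components $A$ with $k+|A|\le N$. A \emph{cutoff at level $N$} is a sequence of matrices $K_k=\Pi_kK_k\Pi_k$, $k\ge0$, such that
\[
K_k=K\ \text{ for }k\le N-2,\qquad \|K_k\|\le C,\qquad K_k+K_k^*+K_k^*PK_k\le0 .
\]
The corresponding equation is
\begin{equation}\label{cut}
\psi^N_t=\one_{n\le N}\rpsi+\I_t\big(\one_\Omega K_{n(\omega)}\psi^{N\flat}\big).
\end{equation}
Its solutions vanish for $n>N$. Two choices matter to us.
\begin{itemize}
\item The cutoff of \cite{LN20} switches off splitting in the top sector and keeps only the mass term there. It conserves probability.
\item The \emph{leaky cutoff} is $K_k=\Pi_kK\Pi_k$. Particles in the top sector go on splitting, and what they emit is lost. Indeed, \eqref{unit} gives $K_k+K_k^*+K_k^*PK_k=-\Pi_kK^*(1-\Pi_k)PK\Pi_k$.
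\end{itemize}
The existence statement below is an $L^2$ counterpart of the one in \cite{LN20}. The point of the proposition is that \eqref{flux} is uniform in $N$.

\begin{proposition}\label{prop:cut}
For every vertex, every cutoff and every $\rpsi\in\F$, equation \eqref{cut} has a unique solution. It satisfies $\|\psi^N_t\|\le\|\rpsi\|$ and
\begin{equation}\label{flux}
[\psi^{N\flat}]_{-4}\le C\|\rpsi\|.
\end{equation}
\end{proposition}

\begin{proof}
Existence and uniqueness are proved in the Appendix. Lemma~\ref{lem:prod} with $w=1$ shows that the norm does not increase.

For \eqref{flux}, let $\|\rpsi\|=1$, drop the index $N$, and put
\[
\Phi_k=\int_Qdx\int_{n(\omega)=k}d\omega\,|\psi_{RL}|^2,\qquad \kappa=k+2 .
\]
Apply Lemma~\ref{lem:prod} with $\phi=\psi$ and $w_t=q_t\one_{n=\kappa}$. Then $0\le w\le\kappa^2$, and $w^--w^+=1$ when $n(\omega)=k$. The inequality imposed on $K_k$ implies $|1+(K_k)_{RL,RL}|\le1$. Hence
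\[
|\psi_{RL}+f_{RL}|^2-|\psi_{RL}|^2\le C|\psi'|\,(|\psi'|+|\psi_{RL}|),
\]
and the same bound holds for $|\psi_Af_A|$ when $A\ne RL$. By \eqref{dens}, the integral of $|\psi'|^2$ over $Q\times\{n\le\kappa\}$ is at most $C\kappa$. We conclude that
\[
\Phi_k\le C\kappa^3+C\kappa^{5/2}\,(\Phi_k+\Phi_{k+1}+\Phi_{k+2})^{1/2}.
\]
The number $m=\max_k\Phi_k/(k+2)^5$ is finite, because $\Phi_k=0$ for large $k$. It obeys $m\le C+C\sqrt m$, so $m\le C$. Together with the bound on $\psi'$, this gives \eqref{flux}.
\end{proof}

\begin{corollary}\label{cor:weak}
For every vertex and every $\rpsi\in\F$, a subsequence of the leaky solutions converges weakly to a solution of \eqref{main}. This solution satisfies $\|\psi_t\|\le\|\rpsi\|$ and $[\psi^\flat]_{-4}\le C\|\rpsi\|$.
\end{corollary}

\begin{proof}
By \eqref{flux}, a subsequence of the sources converges weakly, for the norm $[\,\cdot\,]_{-4}$, to some $f$. Put $\psi=\rpsi+\I f$. By \eqref{crude}, $\psi^N_t\to\psi_t$ and $\psi^{N\flat}\to\psi^\flat$ weakly on each sector. On a fixed sector $K_k=K$ for large $N$, so $f=\one_\Omega K\psi^\flat$. The bounds follow by weak lower semicontinuity.
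\end{proof}

This corollary does not say that the leak closes. The limit could have lost probability, and it could depend on the subsequence.

\section{The Problem without Cutoff}

\subsection{Motivation for a shift of the vacuum}
Consider a left-moving ray that crosses $k$ right-movers in succession. By \eqref{ibc}, each crossing changes the amplitude $\alpha$ for this ray to be occupied according to
\[
\alpha\mapsto e^{i\theta}\alpha+\beta_R .
\]
If $\theta=0$, the amplitude grows like $k$. If $\theta\neq0$, it merely rotates about the fixed point $\beta_R/(1-e^{i\theta})$. This suggests that we count particles relative to the coherent state with that constant amplitude, in which case splitting should disappear.

\subsection{Main Result}
\begin{theorem}\label{thm:main}
Let $K$ be a vertex that has $\theta\ne0$ or is quadratic, and let $\Omega\subset Q$ be open.
\begin{enumerate}
\item[(a)] For every $\rpsi\in\F$, equation \eqref{main} has exactly one solution. The map $S(\Omega):\rpsi\mapsto\psi_{t_1}$ is unitary on $\F$.
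\item[(b)] For every $p>0$ we have $\|S(\Omega)^{\pm1}\rpsi\|_p\le C\|\rpsi\|_p$.
\item[(c)] For any choice of cutoffs, $\|\psi^N_{t_1}-S(\Omega)\rpsi\|\to0$ as $N\to\infty$. If $\rpsi\in\F_\infty$, the convergence is faster than any power of $N$.
\end{enumerate}
\end{theorem}

A solution stopped at time $t$ is a solution in $\Omega\cap\{t_x<t\}$, so these statements hold at all intermediate times as well. The proof has three steps.
\begin{itemize}
\item[STEP 1.] For a quadratic vertex, we bound all moments of the particle number along the leaky evolution, uniformly in $N$.
\item[STEP 2.] We show that a Weyl operator transforms every vertex with $\theta\ne0$ into a quadratic one.
\item[STEP 3.] We pair the resulting regular solutions with arbitrary ones. This gives uniqueness, unitarity and convergence.
\end{itemize}

\paragraph{Step 1 in the proof of Theorem~\ref{thm:main}.}
\begin{proposition}\label{prop:quad}
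Let $K$ be quadratic and $p>0$. The leaky solutions satisfy
\begin{equation}\label{apriori}
\sup_t\|\psi_t\|_p+[\psi^\flat]_{p-1}\le C\|\rpsi\|_p .
\end{equation}
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:prod} with $\phi=\psi$ and
\[
w_t=(1+n^2+q_t)^p ,
\]
which is comparable to $(1+n)^{2p}$. Fix $(x,\omega)$ and put $k=1+n(\omega)$. Adding one or both of the rays through $x$ changes $n^2+q_t$ by at most $Ck$. The crossing at $x$ lowers $q_t$ by exactly one. Hence, for some $c>0$,
\begin{equation}\label{weights}
|w_R-w_0|+|w_L-w_0|+|w^+-w_0|\le Ck^{2p-1},\qquad w^--w^+\ge ck^{2p-2}.
\end{equation}

Let $x\in\Omega$. Replacing the leaky source $\Pi_nK\psi^\flat$ by $f=K\psi^\flat$ can only increase $\mathcal E$. Indeed, $\psi_A=0$ for each component removed by $\Pi_n$, so the only possible change in \eqref{E} is an additional term $w^+|f_{RL}|^2$. Write
\[
a=\psi_{RL},\qquad b=a+f_{RL}=e^{i\theta}a+\ell_0\psi_0 .
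\]
By \eqref{unit}, $\sum_{A\ne RL}2\operatorname{Re}\overline{\psi_A}f_A+|b|^2-|a|^2=0$. Subtracting $w_0$ times this identity from \eqref{E} gives
\[
\mathcal E\le\sum_{A=R,L}(w_A-w_0)\,2\operatorname{Re}\overline{\psi_A}f_A+(w^+-w_0)\big(|b|^2-|a|^2\big)-(w^--w^+)|a|^2 .
\]
Since $K$ is quadratic, $f_R$ and $f_L$ do not involve $a$, and $\big||b|^2-|a|^2\big|\le C(|a||\psi_0|+|\psi_0|^2)$. We use \eqref{weights} and the inequality
\[
Ck^{2p-1}|a||\psi_0|\le\tfrac c2k^{2p-2}|a|^2+C'k^{2p}|\psi_0|^2
\]
to obtain
\[
\mathcal E\le Ck^{2p-1}\big(|\psi_R|^2+|\psi_L|^2\big)+Ck^{2p}|\psi_0|^2-\tfrac c2k^{2p-2}|a|^2 .
\]
For $x\in Q\setminus\Omega$ we have $\mathcal E=-(w^--w^+)|a|^2$, so the same bound holds there. Integrating and using \eqref{dens}, we find
\[
\|\psi_t\|_p^2+\int_{Q_t}\|\psi_{RL}(x,\cdot)\|_{p-1}^2\,dx\le C\|\rpsi\|_p^2+C\int_{t_0}^t\|\psi_s\|_p^2\,ds .
\]
Gronwall's inequality bounds the left side, and \eqref{dens} then bounds $[\psi']_{p-1}$.
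\end{proof}

The bounds \eqref{apriori} pass to the weak limit in Corollary~\ref{cor:weak}. Thus, for a quadratic vertex, every $\rpsi\in\F_\infty$ launches a regular solution that obeys \eqref{apriori} for all $p>0$.

\paragraph{Step 2 in the proof of Theorem~\ref{thm:main}.}
Let $c_R,c_L\in\C$. Let $c$ be the function on rays that equals $c_R$ for $u\in I$, equals $c_L$ for $v\in J$, and vanishes otherwise. Write $c^\eta$ for the product of its values over a configuration $\eta$, and define
\[
(E_c\phi)(\omega)=\sum_{\eta\subset\omega}c^\eta\,\phi(\omega\setminus\eta),\qquad
(E_c^*\phi)(\omega)=\int\overline{c^\eta}\,\phi(\omega\cup\eta)\,d\eta .
\]
These are the exponentials $e^{a^*(c)}$ and $e^{a(c)}$ of the creation and annihilation operators. The block of $E_c^*$ from sector $k+j$ to sector $k$ has norm at most $\|c\|^j\sqrt{(k+j)!/k!}\,/j!$. Hence $E_c^*$ is bounded from $\F$ into each sector, and the same holds with $|c|$ in place of $c$.

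The Weyl operator
\[
W=e^{-\|c\|^2/2}E_cE_{-c}^*
\]
is unitary and satisfies $W^*nW=n+a(c)+a^*(c)+\|c\|^2$; see \cite{Par}. Since $a(c)$ and $a^*(c)$ map $\F_{p+1/2}$ to $\F_p$, the operators $W^{\pm1}$ are bounded on $\F_p$ for $p\in\mathbb N$. By interpolation and duality they are bounded for all real $p$.

We let these operators act on sources through the variable $\omega$. We also define a $4\times4$ matrix $M_c$ by
\[
(M_c\xi)_A=\sum_{B\subset A}c_{A\setminus B}\,\xi_B,\qquad c_0=1,\quad c_{RL}=c_Rc_L .
\]
It satisfies $M_{-c}=M_c^{-1}$ and $M_cP=P$.

\begin{lemma}\label{lem:weyl}
If $\phi$ is a regular solution for $\widetilde K=M_c^*KM_c$, then $W\phi$ is a regular solution for $K$, and $(W\phi)^\flat=WM_c\phi^\flat$.
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{comm}
\begin{aligned}
(E_c^*\phi)^\flat&=E_c^*\phi^\flat,&\qquad E_c^*\I_tf&=\I_t(M_c^*E_c^*f),\\
(E_c\phi)^\flat&=E_cM_c\phi^\flat,& E_c\I_tf&=\I_t(E_cf).
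\end{aligned}
\end{equation}
The first line is asserted for regular paths, and the second for all paths.

The first identity says that left limits may be taken under the $\eta$-integral. This follows by dominated convergence, because $\sup_t|\phi_t|\in\F$.

For the second, insert \eqref{path} at the configuration $\omega\cup\eta$. Each ray counted by $\mu_A^{\omega\cup\eta}$ belongs either to $\omega$ or to $\eta$. By \eqref{mecke}, summing over a ray of $\eta$ and integrating over $\eta$ produces a Lebesgue integral with a factor $\overline{c_R}$ or $\overline{c_L}$. Thus $E_c^*f_A$ contributes to the component $B\subset A$ with coefficient $\overline{c_{A\setminus B}}$, as claimed. The same computation with $|c|$ and $|f|$ justifies Fubini's theorem, for almost every $\omega$ and all $t$ at once.

The second line involves only finite sums. For its first identity, split each subset of $\omega\cup x_A$ into its parts in $\omega$ and in $x_A$. For its second identity, exchange the sum over $\eta$ with the sum over the counted rays.

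Combining the identities \eqref{comm} gives $(W\phi)^\flat=WM_c\phi^\flat$ and $W\I_tf=\I_t(M_{-c}^*Wf)$. The source of $\psi=W\phi$ is therefore
\[
\one_\Omega M_{-c}^*\widetilde KW\phi^\flat=\one_\Omega M_{-c}^*\widetilde KM_{-c}\psi^\flat=\one_\Omega K\psi^\flat .
\]
The path $\psi$ is regular because $W$ is bounded on every $\F_p$.
\end{proof}

Since $M_cPM_c^*=P$, we have
\[
\widetilde K+\widetilde K^*+\widetilde K^*P\widetilde K=M_c^*(K+K^*+K^*PK)M_c=0 ,
\]
so $\widetilde K$ is a vertex. Its last row is that of $KM_c$. Hence
\[
\widetilde\ell_R=\ell_R+(e^{i\theta}-1)c_L,\qquad \widetilde\ell_L=\ell_L+(e^{i\theta}-1)c_R .
\]
If $\theta\ne0$, the choice
\[
c_L=\frac{\ell_R}{1-e^{i\theta}},\qquad c_R=\frac{\ell_L}{1-e^{i\theta}}
\]
makes $\widetilde K$ quadratic. We apply Step 1 to $\widetilde K$ and the initial value $W^{-1}\rpsi$, and then use Lemma~\ref{lem:weyl}. This proves the first half of the following statement.

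\begin{proposition}\label{prop:reg}
Under the hypothesis of Theorem~\ref{thm:main}, every element of $\F_\infty$ is the initial value of a regular solution that obeys \eqref{apriori} for all $p>0$. It is also the final value of a regular solution, whose $\F_p$-norms are bounded by $C$ times the final one.
\end{proposition}

\begin{proof}
For the second half, note that $K^*$ also satisfies the hypothesis. Let $\chi$ be a regular solution for $K^*$ in $-\Omega$, and set $\phi_t(\omega)=\chi_{(-t)-}(-\omega)$. With $\chi^\flat$ evaluated at $(-x,-\omega)$, the path $\phi$ has source $-\one_\Omega K^*\chi^\flat$ and incoming data $\phi^\flat=(1+\one_\Omega PK^*)\chi^\flat$. By \eqref{unit} for $K^*$, we have $K\phi^\flat=-K^*\chi^\flat$ on $\Omega$. So $\phi$ is a regular solution for $K$, and its final value is the reflected initial value of $\chi$.
\end{proof}

\paragraph{Step 3 in the proof of Theorem~\ref{thm:main}.}
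Let $\psi$ be any solution. Given $\xi\in\F_\infty$, choose a regular solution $\phi$ with $\phi_{t_1}=\xi$. By \eqref{dual},
\begin{equation}\label{pair}
\langle\xi,\psi_{t_1}\rangle=\langle\rphi,\rpsi\rangle .
\end{equation}
Thus $\rpsi$ determines $\psi_{t_1}$, and likewise every $\psi_t$. Existence was shown in Corollary~\ref{cor:weak}, which also shows that $S(\Omega)$ is a contraction. By \eqref{pair} and Proposition~\ref{prop:reg}, $S(\Omega)$ maps $\F_\infty$ isometrically onto itself. Hence it is unitary, which proves (a). Part (b) follows from Proposition~\ref{prop:reg} by density.

For (c), apply \eqref{dual} to $\phi$ and $\psi^N$. The integrand contains the factor $K_n-K$, which vanishes for $n\le N-2$. By \eqref{flux}, for every $p>0$,
\begin{equation}\label{rate}
\big|\langle\xi,\psi^N_{t_1}\rangle-\langle\rphi,\one_{n\le N}\rpsi\rangle\big|\le CN^{-p}\,[\phi^\flat]_{p+4}\,\|\rpsi\| .
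\end{equation}
So $\psi^N_{t_1}\to S(\Omega)\rpsi$ weakly. Since $\|\psi^N_{t_1}\|\le\|\rpsi\|=\|S(\Omega)\rpsi\|$, the convergence is strong. If $\rpsi\in\F_\infty$, we may take $\xi=S(\Omega)\rpsi$ in \eqref{rate}. Then
\[
\|\psi^N_{t_1}-\xi\|^2\le2\|\rpsi\|^2-2\operatorname{Re}\langle\xi,\psi^N_{t_1}\rangle=O(N^{-p}).
\]
This completes the proof of Theorem~\ref{thm:main}.\qed

\subsection{The resonant phase}
The hypothesis of Theorem~\ref{thm:main} is necessary as well as sufficient for its conclusions.

\begin{proposition}\label{prop:res}
Let $\theta=0$ and suppose that $K$ is not quadratic. For every $p>0$ and $C_0>0$ there are $\Omega\subset Q$ and $\rpsi\in\F_\infty$ such that the solutions from Corollary~\ref{cor:weak} satisfy $\|\psi_{t_1}\|_p>C_0\|\rpsi\|_p$.
\end{proposition}

\begin{proof}
By symmetry we may assume $\ell_R\ne0$. Let $\Omega=I_\delta\times J$, where $I_\delta\subset I$ is an interval of length $\delta$. Let $\rpsi=\chi(U)\one_{V=\emptyset}$ be a unit vector with exactly $k$ right-movers, all in $I_\delta$.

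Let $K^0$ consist of the entries $K_{AB}$ with $R\in A\cap B$, all other entries being zero. By \eqref{K} this is a vertex. Its equation in $\Omega$ is solved by
\[
\phi_t(U,V)=\chi(U)Z_t(U)\prod_{v\in V}\alpha_t(U,v),\qquad
\alpha_t(U,v)=\ell_R\,\one_J(v)\,\#\{u\in U:u+v\le t\},
\]
where $Z_{t_0}=1$ and
\[
\dot Z_t=Z_t\sum_{u\in U}\one_J(t-u)\big(K_{RR}-\overline{\ell_R}\,\alpha_{t-}(U,t-u)\big).
\]
We have $|Z_t|\le1$, so $|\phi_t|\le|\chi(U)|\,(k|\ell_R|)^{|V|}\one_{V\subset J}$. Thus $\phi$ is regular, with bounds independent of $\delta$, and $\|\phi_{t_1}\|=1$. In the state $\phi_{t_1}$, the number of left-movers is Poisson distributed with mean $k^2|\ell_R|^2|J|$.

Now apply \eqref{dual}, with the vertex $K^0$, to $\phi$ and $\psi$. The matrix $(1+K^{0*}P)(K-K^0)$ has no entries with $R\in A\cap B$. Every term of the integrand therefore contains a component $\phi_A$ or $\psi_A$ with $R\notin A$. For such $A$ we have $\mu_A^\omega(\Omega)\le C\delta(1+n)$. As in \eqref{crude}, it follows that
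\[
[\one_\Omega\phi_A]_6\le C_k\sqrt\delta,\qquad [\one_\Omega\psi_A]_{-6}\le C\sqrt\delta .
\]
Hence $\langle\phi_{t_1},\psi_{t_1}\rangle=1+O_k(\sqrt\delta)$. Since $\|\psi_{t_1}\|\le1$, we get $\|\psi_{t_1}-\phi_{t_1}\|\to0$ as $\delta\to0$. For large $k$ and then small $\delta$, this gives $\|\psi_{t_1}\|_p\ge ck^{2p}$ with $c>0$ independent of $k$. On the other hand, $\|\rpsi\|_p=(1+k)^p$.
\end{proof}

\subsection{Extension to the Multi-Time Setting}
For the rest of this section, $K$ is the Lienert--Nickel vertex with $\theta\ne0$, and all regions are open.

\begin{lemma}\label{lem:loc}
For bounded regions the following hold.
\begin{enumerate}
\item[(i)] If $\Omega_j,\Omega\subset Q$ and the area of $\Omega_j\triangle\Omega$ tends to zero, then $S(\Omega_j)\to S(\Omega)$ strongly.
\item[(ii)] Let $\Lambda$ be the set of rays that meet $\Omega$. Then $S(\Omega)$ acts only on the factor $\F(\Lambda)$, and it fixes the vacuum of that factor.
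\item[(iii)] If no ray meets both $\Omega_1$ and $\Omega_2$, then $S(\Omega_1\cup\Omega_2)=S(\Omega_1)S(\Omega_2)=S(\Omega_2)S(\Omega_1)$.
\item[(iv)] If $\sigma$ is $1$-Lipschitz, then $S(\Omega)=S(\Omega\cap\{t>\sigma(z)\})\,S(\Omega\cap\{t<\sigma(z)\})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\phi$ and $\psi$ be the solutions in $\Omega$ and $\Omega_j$ with the same initial value $\rpsi\in\F_\infty$. By \eqref{dual} and \eqref{apriori},
\[
\big|\langle\phi_{t_1},\psi_{t_1}\rangle-\|\rpsi\|^2\big|\le C\,[\one_{\Omega_j\triangle\Omega}\,\phi^\flat]_0\,\|\rpsi\|_1\to0 .
\]
The claim follows by unitarity and density.

(ii), (iii) Let $\Lambda_1$ be the set of rays that meet $\Omega_1$. At a configuration in $\Lambda_1$, the equation for $\Omega_1$ involves only configurations in $\Lambda_1$. So it can be solved within $\F(\Lambda_1)$, and likewise the equation for $\Omega_2$ can be solved within $\F(\Lambda_1^c)$. Two such regular solutions have no common jump times for almost every configuration. By the Leibniz rule, their tensor product is a solution in $\Omega_1\cup\Omega_2$. Uniqueness now gives (iii) and, with $\Omega_2=\emptyset$, the first claim of (ii). The vacuum is a constant solution because the $0$-column of $K$ vanishes.

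(iv) For constant $\sigma$ this follows from uniqueness. In general, put
\[
\Omega^-=\Omega\cap\{t<\sigma(z)\},\qquad \Omega^+_\delta=\Omega\cap\{t>\sigma(z)+2\delta\}.
\]
If $x\in\Omega^-$ and $y\in\Omega_\delta^+$ lie on one ray, then $t_y-t_x>2\delta-|t_y-t_x|$, so $t_y-t_x>\delta$. Cut $\Omega^-\cup\Omega^+_\delta$ into time slabs of thickness $\delta$. The part of $\Omega_\delta^+$ in one slab shares no ray with the part of $\Omega^-$ in the same or a later slab. By the constant case and (iii), we can factorize over the slabs and move all factors belonging to $\Omega^-$ to the right. This gives $S(\Omega^-\cup\Omega_\delta^+)=S(\Omega_\delta^+)S(\Omega^-)$. Let $\delta\to0$ and use (i).
\end{proof}

\begin{theorem}\label{thm:multi}
Let $\theta\ne0$, and let $\beta_R,\beta_L,h$ be arbitrary. For every $\rpsi\in\F$ there is exactly one multi-time solution of \eqref{pde}--\eqref{ibc} that equals $\rpsi$ on $\{t=0\}$. It has the following properties.
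\begin{enumerate}
\item[(a)] We have $\psi_{\Sigma'}=\mathcal U_\Sigma^{\Sigma'}\psi_\Sigma$ for unitary operators that satisfy $\mathcal U_{\Sigma'}^{\Sigma''}\mathcal U_\Sigma^{\Sigma'}=\mathcal U_\Sigma^{\Sigma''}$.
\item[(b)] $\mathcal U_\Sigma^{\Sigma'}$ acts as the identity on the tensor factor of the rays through $\Sigma\cap\Sigma'$. If $\Sigma\le\Sigma'$ and all particles on $\Sigma$ lie in a compact set $B$, then all particles on $\Sigma'$ lie in the causal future of $B$.
\item[(c)] The equal-time evolution is a strongly continuous unitary group. For every $k\in\mathbb N$, the solution $\psi(t)$ at time $t$ satisfies
\[
\langle\psi(t),n^k\psi(t)\rangle\le C_k^{1+|t|}\,\langle\rpsi,n^k\rpsi\rangle ,
\]
where $C_k$ depends only on $k$ and $K$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Construction.} Let $\Sigma\le\Sigma'$, let $\Omega$ be the region between them, and put $\Omega_r=\Omega\cap(-r,r)^2$. Suppose that $\psi$ is supported on configurations located in a compact set $B\subset\Sigma$. The causal future of $B$ is $\{t\ge\sigma_B(z)\}$, where
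\[
\sigma_B(z)=\min_{y\in B}\big(t_y+|z-z_y|\big)
\]
is $1$-Lipschitz. No ray through $B$ meets $\Omega\cap\{t<\sigma_B\}$. By parts (iv) and (ii) of Lemma~\ref{lem:loc},
\[
S(\Omega_r)\psi=S(\Omega_r\cap\{t>\sigma_B\})\psi .
\]
The set $\Omega\cap\{t>\sigma_B\}$ is bounded, because $\Sigma'$ meets every ray. So $S(\Omega_r)\psi$ is independent of $r$ for large $r$. By (ii), it contains only rays that meet $\Sigma'$ in the causal future of $B$.

Such vectors $\psi$ are dense, so $S(\Omega_r)$ converges strongly to an isometry $\mathcal U_\Sigma^{\Sigma'}$. The same argument with past and future exchanged shows that the adjoints converge strongly. Hence $\mathcal U_\Sigma^{\Sigma'}$ is unitary. By (iv), the composition law holds when $\Sigma\le\Sigma'\le\Sigma''$.

The pointwise minimum of two Cauchy surfaces is again a Cauchy surface. For an arbitrary pair we may therefore set $\mathcal U_\Sigma^{\Sigma'}=\mathcal U_{\Sigma_*}^{\Sigma'}(\mathcal U_{\Sigma_*}^{\Sigma})^{-1}$, with any $\Sigma_*$ below both. The result does not depend on $\Sigma_*$, and the composition law holds in general.

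Take $\Sigma_*=\min(\Sigma,\Sigma')$. Rays through $\Sigma\cap\Sigma'$ do not enter the regions between $\Sigma_*$ and $\Sigma$ or $\Sigma'$. By (ii), $\mathcal U_\Sigma^{\Sigma'}$ is the identity on their factor and fixes the vacuum of the complementary factor. This completes the proof of (b). It also shows that $\psi_\Sigma=\mathcal U_{\{t=0\}}^\Sigma\rpsi$ has the first property in Definition~\ref{def:multi}. The second property holds by construction.

\emph{Uniqueness.} Let $\Sigma'$ agree with $\{t=0\}$ outside a bounded set. Apply Theorem~\ref{thm:main}(a) to the two regions between $\min(\Sigma',\{t=0\})$ and these surfaces. It follows that $\rpsi$ determines $\psi_{\Sigma'}$. Every compact piece of an arbitrary Cauchy surface $\Sigma$ lies in such a $\Sigma'$. By the first property in Definition~\ref{def:multi}, $\psi_\Sigma$ is determined as well.

\emph{Proof of (c).} Equation \eqref{main} is invariant under translations. Identifying the surfaces of constant $t$ by translation, we thus obtain a group. It is strongly continuous by (i) and the construction above.

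For the moment bound, let $0<s\le1$ and split the strip $\{0<t<s\}$ along the zigzag $t=\operatorname{dist}(z,2\mathbb Z+1)$. Each of the two layers is a union of pieces contained in unit squares $I_j\times J_j$. Within a layer, the $I_j$ are disjoint, and so are the $J_j$. Let $n_j$ count the rays that meet the $j$-th square, and let $S_j$ be the evolution through the $j$-th piece.

The operator $S_j$ fixes the vacuum of its factor, and so it preserves the orthogonal complement, on which $n_j\ge1$. Theorem~\ref{thm:main}(b) therefore gives
\[
S_j^*n_j^mS_j\le Cn_j^m\qquad(1\le m\le k),
\]
with $C\ge1$ independent of $j$ and $s$. Expand $n^k=(\sum_jn_j)^k$. Each monomial involves at most $k$ tensor factors, so any finite product $S$ of the $S_j$ satisfies $S^*n^kS\le C^kn^k$. By (iii), (iv) and Fatou's lemma, crossing the strip multiplies $\langle n^k\rangle$ by at most $C^{2k}$. Iterating proves the bound for $t>0$. Negative times are treated in the same way, using $S_j^{-1}$.
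\end{proof}

\begin{remark}
Parts (a) and (b) are locality properties of the kind from which Lienert and Tumulka \cite{LT} derive the Born rule on curved surfaces. By (c) and Stone's theorem, the model has a self-adjoint Hamiltonian on the full Fock space.
\end{remark}

\section{Summary and Outlook}
We have solved a multi-time model of splitting and merging Dirac particles that has neither an ultraviolet cutoff nor a bound on the number of particles. The leaky evolutions converge to a unitary one because a nonzero contact phase prevents the emissions of many particles from adding up coherently.

Three questions remain. First, at $\theta=0$ the emissions do add up, by Proposition~\ref{prop:res}, and we do not know whether infinitely many particles then appear in finite time. Second, with several species of particles a constant shift has too few parameters to remove a general splitting vertex, so another argument would be needed. Third, as noted in \cite{LN20}, the couplings are not invariant under boosts, and we have not studied how our solutions transform under them.

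\section*{\centering APPENDIX}
\appendix
\section{The Cutoff Problem by a Fixed-Point Argument}
We solve \eqref{cut} for its source. As in \cite{LN20}, we use a contraction in a weighted norm. On sources with $f=\Pi_nf$ put
\[
\|f\|_*^2=\int_Qdx\int d\omega\;e^{-\lambda t_x}\,\rho^{\,q_{t_x}(\omega\cup x_{RL})}\,|f(x,\omega)|^2,\qquad \rho>1,\ \lambda>0 .
\]
This norm is equivalent to $[\,\cdot\,]_0$. Let $Tf=(\I f)^\flat$. Equation \eqref{cut} says that
\[
f=\one_\Omega K_n(f^0+Tf),
\]
where $f^0$ denotes the incoming data of the constant path $\one_{n\le N}\rpsi$. Multiplication by $\one_\Omega K_n$ is bounded independently of $\rho$ and $\lambda$, so it suffices to make $\|T\|_*$ small.

Let $x^1,\dots,x^m$ be the crossings of a configuration $\omega$, occurring at times $t^1<\dots<t^m$. Put $f^j=f_{RL}(x^j,\omega\setminus x^j_{RL})$. By \eqref{mecke},
\[
\|Pf\|_*^2=\int d\omega\sum_{j=1}^me^{-\lambda t^j}\rho^{m-j}|f^j|^2 .
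\]
The operator $PTP$ sends $(f^j)$ to $(\sum_{i<j}f^i)$. By Young's inequality, its norm is at most $\sum_{j\ge1}\rho^{-j/2}=(\sqrt\rho-1)^{-1}$.

For $A\neq RL$, the measure $\mu_A^\omega$ has bounded density in time. Cauchy--Schwarz therefore gives
\begin{align*}
e^{-\lambda t}\,|\I_t(1-P)f(\omega)|^2&\le\frac{C_N}\lambda\sum_{A\ne RL}\int_Qe^{-\lambda t_x}|f_A(x,\omega\setminus x_A)|^2\,\mu_A^\omega(dx),\\
\int_Qe^{-\lambda t_x}\,|\I_{t_x-}Pf(\omega)|^2\,\mu_B^\omega(dx)&\le\frac{C_N}\lambda\sum_je^{-\lambda t^j}|f^j|^2\qquad(B\ne RL).
\end{align*}
The powers of $\rho$ that occur lie between $1$ and $\rho^{(N+2)^2}$. Integrating these two bounds and using \eqref{mecke}, we see that $T(1-P)$ and $(1-P)TP$ have norm at most $C_{N,\rho}\lambda^{-1/2}$.

Choosing first $\rho$ and then $\lambda$ large makes $\one_\Omega K_nT$ a strict contraction. Hence \eqref{cut} has the unique solution with source
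\[
f=\sum_{j\ge1}(\one_\Omega K_nT)^{j-1}\,\one_\Omega K_nf^0 .
\]
For the leaky cutoff, the $j$-th term collects the diagrams with $j$ vertices in which at most $N$ particles are present at any time. Theorem~\ref{thm:main}(c) says that these truncated sums of diagrams converge as $N\to\infty$.

\end{document}
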